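\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\proof}{{\noindent\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}
\newtheorem{prob}{Problem}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\LL}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathbb E}
\newcommand{\Cu}{C_{0\mathrm u}}

\title{A single-letter formula for the zero-undetected-error capacity of reducible channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A zero-undetected-error decoder outputs a message only if no other message could have produced the received word. Finding the capacity of a discrete memoryless channel under this rule is an old open problem. The classical solutions require an acyclic channel graph or a factorization of the transition probabilities.

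We solve the problem for a class of channels that we call reducible. The class is defined by the positions of the zeros in the channel matrix, so the positive entries are arbitrary. It contains the acyclic channels, all triangular channels, and all channels whose rows have pairwise nested or disjoint supports. The capacity is the value of a convex program, and it can lie strictly between the standard single-letter lower bound and the Shannon capacity.

The formula fails for the cyclic triangle. For that channel, with error probability $p<1/3$, we improve the known upper bound to $1-p$. The problem for arbitrary channels remains open.
\end{abstract}

\section{Introduction}

Suppose that Alice places an order with Bob by mailing him a long sequence of numbered envelopes, each containing a few beads. The envelopes are badly sealed. Beads may fall out on the way, but a bead never gets in. Thus an envelope sent with three beads can arrive with three, two, one or none.

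Filling a wrong order would ruin Bob, so he acts only when he is certain. He compares what arrived with every entry of the codebook, and if two entries could have produced it, he gives up. This is so even when one of the two is far more likely than the other. Alice accepts that he gives up now and then, provided that it happens with small probability. How many bits can she send per envelope?

The answer is the zero-undetected-error capacity of the channel. No single-letter formula is known for this quantity in general \cite{BLS}. As far as we know, none was available for Alice's channel either, even if an envelope holds at most two beads. We determine the capacity for every channel of this kind and for a considerably larger class. We do not settle the problem for all channels.

Our starting point is the argument by which Simonyi and T\'oth \cite{ST} bound the Dilworth rate of a digraph by its dichromatic number. They split the alphabet into acyclic classes and tell the receiver the class of each letter. Inside the classes, acyclicity provides a potential, and this potential cannot distinguish two sequences of the same type. We repeat this step along a tree of classes. As in their fractional colorings, a letter may belong to several classes. We have no second channel, however, so the classes must themselves be decoded from the noisy output. The main point is that for reducible channels a suitable tree does this without any loss.

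\medskip
Section~\ref{sec:model} describes the model, recalls earlier results and defines reducible channels.

In Section~\ref{sec:bounds} we prove an upper and a lower bound that hold for every channel.

In Section~\ref{sec:formula} we show that the two bounds meet for reducible channels. This is our main result, Theorem~\ref{thm:main}. We also work out an example.

Section~\ref{sec:sperner} deals with nearly noiseless channels described by a digraph, first an acyclic one and then a directed cycle.

Logarithms are binary throughout, and $h$ is the binary entropy function.

\section{The zero-undetected-error capacity of a channel}\label{sec:model}

\subsection{The communication model}

Let $W$ be a discrete memoryless channel with finite input alphabet $\X$ and finite output alphabet $\Y$. We assume that every output letter can occur. The {\em list} of $y\in\Y$ and the {\em support} of $x\in\X$ are
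$$N(y)=\{x: W(y|x)>0\},\qquad S(x)=\{y: W(y|x)>0\}.$$
A code of length $n$ assigns a word of $\X^n$ to each message. A message with codeword $(x_1,\dots,x_n)$ is {\em compatible} with the output $(y_1,\dots,y_n)$ if $x_i\in N(y_i)$ for all $i$. The message sent is always compatible with the output. An {\em erasure} occurs if some other message is compatible with it, too.

\begin{defi}
The zero-undetected-error capacity $\Cu(W)$ is the supremum of the rates of code sequences whose average erasure probability tends to $0$.
\end{defi}

We write $I(P,W)$ for the mutual information between input and output when the input has distribution $P$. The Shannon capacity is $C(W)=\max_P I(P,W)$. Clearly $\Cu(W)\le C(W)$.

The first lower bound on $\Cu$ is due to Forney \cite{For}. Pinsker and Sheverdyaev \cite{PS} proved that $\Cu(W)=C(W)$ if the bipartite graph joining each $x$ to the letters of $S(x)$ has no cycle. Csisz\'ar and Narayan \cite{CsN} extended this to channels satisfying $W(y|x)=A(x)B(y)$ whenever $W(y|x)>0$. Outputs with equal lists can be merged without changing $\Cu$, and this settles all channels with two inputs \cite{BLS}.

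For other channels the standard single-letter lower bound is that of \cite{Tel,CsN,ACZ}. In its dual form (see \cite{SGSM}) it reads
\begin{equation}\label{eq:LM}
\Cu(W)\ge\sup_{P,a}\ \sum_{x,y}P(x)W(y|x)\log\frac{a(x)}{P(x)\sum_{u\in N(y)}a(u)},
\end{equation}
where $a$ ranges over the positive functions on $\X$. Applied to longer and longer blocks, this bound converges to $\Cu(W)$ \cite{CsN,ACZ}. That limit does not by itself tell us how to compute the capacity.

\subsection{Lists and reducible channels}

A {\em list family} on $\X$ is a set $\LL$ of nonempty subsets of $\X$ whose union is $\X$. Its {\em incidence graph} joins $x\in\X$ to $L\in\LL$ when $x\in L$. The list family of $W$ is $\LL(W)=\{N(y):y\in\Y\}$. Equal lists count only once.

\begin{defi}\label{def:red}
A letter $z$ is {\em simple} if it belongs to exactly one member of $\LL$, and this member contains another letter as well. Deleting a simple letter $z$ gives the list family
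$$\LL-z=\{L\setminus\{z\}:L\in\LL\}$$
on $\X\setminus\{z\}$. A list family is {\em reducible} if a (possibly empty) sequence of such deletions leads to a family whose incidence graph is a forest. A channel $W$ is reducible if $\LL(W)$ is.
\end{defi}

\begin{rem}
{\rm A deletion can make two lists equal. They then become a single member of the family, and this is how cycles disappear. For example, deleting $0$ from $\{\{0,1,2\},\{1,2\},\{2\}\}$ leaves $\{\{1,2\},\{2\}\}$.} $\Diamond$
\end{rem}

The channels of Pinsker and Sheverdyaev and all channels with two inputs are reducible without any deletion. Call a channel {\em triangular} if $\X=\Y=\{0,\dots,q-1\}$ and $W(y|x)>0$ exactly when $y\le x$. Alice's envelopes form such a channel.

\begin{prop}\label{prop:lam}
If any two supports $S(x),S(x')$ are nested or disjoint, then $W$ is reducible. In particular, triangular channels are reducible.
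\end{prop}

\proof
We use induction on $|\X|$. If the supports are pairwise disjoint, then all lists are singletons and the incidence graph is a forest.

Otherwise consider the letters whose support meets that of another letter. Among them choose $z$ with $S(z)$ minimal under inclusion. Every support that meets $S(z)$ then contains $S(z)$. So all outputs in $S(z)$ have the same list, and this list has at least two elements. Thus $z$ is simple. The family $\LL(W)-z$ is the list family of the channel restricted to $\X\setminus\{z\}$, which is reducible by induction.
\qed

\section{Bounds on the zero-undetected-error capacity}\label{sec:bounds}

\subsection{Shrinking the lists and an upper bound}

The decoder can only gain if someone removes wrong letters from its lists. Such help may nevertheless reduce the mutual information, because it may hide which letters were likely.

\begin{defi}\label{def:F}
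Let $\V(W)$ be the set of channels $V$ from $\X$ to the nonempty subsets of $\X$ that have the form
$$V(Z|x)=\sum_y W(y|x)\,\kappa(Z|x,y).$$
Here, for each $x$ and $y\in S(x)$, the probability distribution $\kappa(\cdot|x,y)$ is concentrated on the sets $Z$ with $x\in Z\subseteq N(y)$. Put
$$F(W)=\min_{V\in\V(W)}C(V).$$
\end{defi}

The set $\V(W)$ is a polytope and $C$ is convex, so $F(W)$ is the value of a convex program. We shall twice use Sion's theorem \cite{Sion} in the following form. Let $\Phi$ be a continuous real function on a product of two convex subsets of Euclidean spaces, the first of them compact. If $\Phi$ is convex in the first variable and concave in the second, then $\min\sup\Phi=\sup\min\Phi$. In particular,
\begin{equation}\label{eq:maxmin}
F(W)=\max_P\min_{V\in\V(W)}I(P,V).
\end{equation}

\begin{prop}\label{prop:upper}
For every channel, $\Cu(W)\le F(W)$.
\end{prop}

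\proof
Fix $V\in\V(W)$ with its $\kappa$. Send a codeword $(x_1,\dots,x_n)$ through $W$, and draw the sets $Z_i$ independently from $\kappa(\cdot|x_i,y_i)$. Then $(Z_1,\dots,Z_n)$ is distributed as the output of $V$.

Consider the messages whose codeword lies in $Z_1\times\dots\times Z_n$. The true message is among them, and all of them are compatible with the output of $W$. Unless an erasure occurs, the true message is therefore the only one. So the code can be used on $V$ with an error probability not exceeding its erasure probability on $W$. Shannon's converse for $V$ completes the proof.
\qed

\begin{rem}
{\rm Proposition~\ref{prop:upper} follows the channel transformation method of Asadi Kangarshahi and Guill\'en i F\`abregas \cite{AG}, and we claim no novelty for this method. Our contribution is that the bound can be attained. The inner minimum in (\ref{eq:maxmin}) is $\min I(X;Z)$ subject to $X\in Z\subseteq N(Y)$, which resembles K\"orner's graph entropy \cite{Kor}.} $\Diamond$
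\end{rem}

We need a dual description of $F$.

\begin{defi}
A {\em score} assigns a positive number $s(x|Z)$ to every pair $x\in Z\subseteq\X$, so that $\sum_{x\in Z}s(x|Z)\le1$ for every $Z$. A score is {\em regular} if
$$s(x|Z)\le s(x|Z')\qquad\text{whenever }x\in Z'\subseteq Z.$$
\end{defi}

\begin{lem}\label{lem:dual}
If $P$ is positive on $\X$, then
$$\min_{V\in\V(W)}I(P,V)=\sup_{s\ \mathrm{regular}}\ \sum_{x,y}P(x)W(y|x)\log\frac{s(x|N(y))}{P(x)}.$$
\end{lem}

\proof
For a score $r$ put
$$\Phi(V,r)=\sum_{x\in Z\subseteq\X}P(x)V(Z|x)\log\frac{r(x|Z)}{P(x)}.$$
Since divergence is nonnegative, $\Phi(V,r)\le I(P,V)$. Equality is approached as $r$ tends to the conditional distribution of the input given $Z$. The function $\Phi$ is linear in $V$ and concave in $r$, so Sion's theorem gives
$$\min_V I(P,V)=\sup_r\min_V\Phi(V,r).$$

For fixed $r$, we minimize by sending each pair $(x,y)$ to an allowed set $Z$ with the smallest $r(x|Z)$. Hence $\min_V\Phi(V,r)$ is the sum in the statement for
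$$s(x|Z)=\min_{Z':\,x\in Z'\subseteq Z}r(x|Z').$$
This $s$ is a regular score. Every regular score arises in this way, since $s=r$ when $r$ is regular.
\qed

\subsection{Weighted trees and a lower bound}

\begin{defi}\label{def:tree}
A {\em weighted tree} on $\X$ is a finite rooted tree with all leaves at the same depth. Every node $v$ other than the root has a weight $a(v)>0$. Every leaf $\omega$ has a label $x_\omega\in\X$, and every letter is the label of at least one leaf.

A node is {\em alive} for a nonempty set $L\subseteq\X$ if some leaf of its subtree has its label in $L$. The {\em descent} for $L$ starts at the root. At each step it moves to an alive child, chosen with probability proportional to its weight. Let $\tau(\omega|L)$ be the probability that the descent ends at $\omega$, and let $t(x|L)$ be the probability that it ends at a leaf labeled $x$.
\end{defi}

If a letter labels several leaves, the sender has to choose among them before the noise acts. The next definition makes this possible.

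\begin{defi}\label{def:bal}
A weighted tree is {\em balanced} on a list family $\LL$ if there are numbers $\mu(\omega)>0$ such that
$$\tau(\omega|L)=\mu(\omega)\,t(x_\omega|L)\qquad\text{whenever }x_\omega\in L\in\LL.$$
\end{defi}

Summing over the leaves labeled $x$ shows that $\mu$ is a probability distribution on these leaves, for every $x$.

\begin{thm}\label{thm:lower}
For each $y\in\Y$ let $L(y)$ be a subset of $\X$ containing $N(y)$. Take a weighted tree that is balanced on $\{L(y):y\in\Y\}$. Then for every positive distribution $P$,
$$\Cu(W)\ge\sum_{x,y}P(x)W(y|x)\log\frac{t(x|L(y))}{P(x)}.$$
\end{thm}

\proof
Let $d$ be the depth of the tree and write $v^+$ for the parent of $v$. Choose a random leaf $\Omega$ with distribution $p(\omega)=P(x_\omega)\mu(\omega)$. Its label $X$ has distribution $P$. Let $Y$ be the output of $W$ on input $X$, and let $\Omega_j$ be the ancestor of $\Omega$ at depth $j$.

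Let $b(u,y)$ be the total weight of the children of $u$ that are alive for $L(y)$. Put
$$R_j=H(\Omega_j|\Omega_{j-1})-\E\log\frac{b(\Omega_{j-1},Y)}{a(\Omega_j)}\qquad(1\le j\le d).$$
The expectations are finite, since every $\Omega_j$ is alive for $L(Y)$. We have $\tau(\Omega|L(Y))=\prod_j a(\Omega_j)/b(\Omega_{j-1},Y)$. As the tree is balanced,
$$\sum_{j=1}^d R_j=\E\log\frac{\tau(\Omega|L(Y))}{p(\Omega)}=\E\log\frac{t(X|L(Y))}{P(X)}.$$
It remains to achieve the rate $\sum_jR_j$.

Choose nonnegative integers $n_\omega=np(\omega)+O(1)$ with sum $n$. For a node $v$, let $n_v$ be the sum of the $n_\omega$ over its subtree. A {\em $j$-word} is a sequence of $n$ nodes of depth $j$ in which each such node $v$ occurs exactly $n_v$ times. It {\em refines} the $(j-1)$-word obtained by replacing every entry with its parent. The number of refinements of a $(j-1)$-word is a product of multinomial coefficients. By the usual estimates \cite{CsK} it equals
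\begin{equation}\label{eq:ref}
2^{nH(\Omega_j|\Omega_{j-1})+o(n)}.
\end{equation}

Fix $\delta>0$ and put $M_j=\max\{1,\lfloor2^{n(R_j-\delta)}\rfloor\}$. The messages are the strings $(m_1,\dots,m_d)$ with $1\le m_j\le M_j$. The empty string gets the unique $0$-word. Each prefix $(m_1,\dots,m_j)$ gets a uniformly random refinement of the word of $(m_1,\dots,m_{j-1})$, with independent choices for different prefixes. The codeword of a message is the sequence of labels of its $d$-word. The rate is at least $\sum_jR_j-d\delta-o(1)$.

Fix the message sent, and let $(y_1,\dots,y_n)$ be the output. Call a word {\em alive} if its $i$-th entry is alive for $L(y_i)$ for every $i$. Suppose that another message is compatible with the output, and let $j$ be the first place where the two messages differ. Then the $j$-word of the other message is alive. It is one of $M_j-1$ competing refinements of the true $(j-1)$-word. Given the true $(j-1)$-word, each of these is uniform and independent of the true $d$-word and of the output.

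Now we count the alive refinements. Let $(v_1,\dots,v_n)$ be the true $j$-word, and define the weight of a sequence of nodes as the product of their weights. All $j$-words have the same type, so they all have weight $\prod_ia(v_i)$. Consider all sequences whose $i$-th entry is a child of $v_i^+$ alive for $L(y_i)$. Their total weight is $\prod_i b(v_i^+,y_i)$. Hence the number of alive refinements is at most
\begin{equation}\label{eq:alive}
\prod_{i=1}^n\frac{b(v_i^+,y_i)}{a(v_i)}.
\end{equation}

Given the true $d$-word, the logarithm of (\ref{eq:alive}) is a sum of $n$ independent bounded variables. Its mean is $n\,\E\log\bigl(b(\Omega_{j-1},Y)/a(\Omega_j)\bigr)+O(1)$. With probability tending to $1$, it exceeds this mean by at most $n\delta/2$ for every $j$. In that case (\ref{eq:ref}) shows that a given competing refinement is alive with probability at most $2^{-n(R_j-\delta/2)+o(n)}$. So the erasure probability, averaged over the random code, is at most
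$$o(1)+\sum_{j=1}^d(M_j-1)\,2^{-n(R_j-\delta/2)+o(n)}=o(1).$$
Some code does as well as the average. Letting $\delta\to0$ proves the theorem.
\qed

\begin{rem}
{\rm The count (\ref{eq:alive}) is the type argument of \cite{ST}, with the potential $\sum_i\log a(v_i)$. A tree of depth one with one leaf per letter gives (\ref{eq:LM}). The code is a superposition code. Multiuser and superposition codes are known to improve random coding bounds for mismatched decoders \cite{Lap,SB,SMG}. The descent is borrowed from choice theory: each step follows Luce's rule \cite{Luce}, and the term ``regular'' comes from the same field.} $\Diamond$
\end{rem}

\section{A formula for reducible channels}\label{sec:formula}

We now turn every regular score into a balanced tree. The tree is built by undoing the deletions of Definition~\ref{def:red} one at a time.

\begin{lem}\label{lem:build}
Let $\LL$ be a reducible list family and $s$ a regular score. There is a weighted tree, balanced on $\LL$, such that $t(x|L)\ge s(x|L)$ whenever $x\in L\in\LL$.
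\end{lem}

\proof
We use induction on the number of deletions.

Suppose first that the incidence graph is a forest. Then there are positive numbers $a(x)$ and $b(L)$ with
$$\frac{a(x)}{b(L)}=\frac{s(x|L)}{\sum_{u\in L}s(u|L)}\qquad\text{for all }x\in L\in\LL.$$
Indeed, we can fix one value in each component and solve these equations along the edges. There is no cycle to create a conflict. Summing over $x\in L$ gives $b(L)=\sum_{x\in L}a(x)$. Take the tree of depth one that has a single leaf of weight $a(x)$ for each letter $x$. It is balanced with $\mu=1$, and $t(x|L)=a(x)/b(L)\ge s(x|L)$.

Now let $z$ be the first letter deleted. Let $K$ be the only member of $\LL$ containing $z$, and put $K'=K\setminus\{z\}$. Apply the induction hypothesis to $\LL-z$ and the restriction of $s$. Denote the quantities belonging to the resulting tree by $\tau',t',\mu'$. For $u\in K'$ define
$$\lambda_u=\frac{s(u|K)}{t'(u|K')}.$$
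Regularity gives $s(u|K)\le s(u|K')\le t'(u|K')$, so $0<\lambda_u\le1$. For $u\notin K$ put $\lambda_u=1$.

We add one level to the tree. An old leaf $\omega$ with label $u$ gets a child $\omega_0$ with label $u$ and weight $\lambda_u$. If $\lambda_u<1$, it also gets a child $\omega_1$ with label $z$ and weight $1-\lambda_u$. Put $\mu(\omega_0)=\mu'(\omega)$.

Let $L\in\LL$ be different from $K$. Then $z\notin L$ and $L\in\LL-z$. The same old nodes are alive for $L$ as before, and no $\omega_1$ is alive. Hence $\tau(\omega_0|L)=\tau'(\omega|L)$ and $t(\cdot|L)=t'(\cdot|L)$. Both requirements hold for $L$.

Consider $K$. Every leaf labeled $z$ has a sibling with its label in $K'$. So an old node is alive for $K$ exactly if it was alive for $K'$ in the old tree. For an old leaf $\omega$ with label $u\in K'$ we get
$$\tau(\omega_0|K)=\lambda_u\,\tau'(\omega|K')=\lambda_u\,\mu'(\omega)\,t'(u|K')=\mu(\omega_0)\,s(u|K).$$
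Thus $t(u|K)=s(u|K)$, and the balance condition holds at $\omega_0$. Moreover,
$$t(z|K)=1-\sum_{u\in K'}s(u|K)\ge s(z|K)>0.$$
In particular, $z$ is the label of some leaf. Finally put $\mu(\omega_1)=\tau(\omega_1|K)/t(z|K)$. This satisfies the balance condition at $\omega_1$, because $K$ is the only member of $\LL$ that contains $z$.
\qed

\begin{thm}\label{thm:main}
For every reducible channel,
$$\Cu(W)=\min_{V\in\V(W)}C(V).$$
\end{thm}

\proof
Let $P$ be positive and let $s$ be a regular score. Lemma~\ref{lem:build} for $\LL(W)$ and Theorem~\ref{thm:lower} with $L(y)=N(y)$ give
$$\Cu(W)\ge\sum_{x,y}P(x)W(y|x)\log\frac{s(x|N(y))}{P(x)}.$$
By Lemma~\ref{lem:dual}, $\Cu(W)\ge\min_VI(P,V)$. This minimum is continuous in $P$, so the inequality holds for every $P$. By (\ref{eq:maxmin}) we get $\Cu(W)\ge F(W)$. The reverse inequality is Proposition~\ref{prop:upper}.
\qed

For triangular channels the formula has a simple meaning. Someone puts back some of the lost beads, in the way that makes the Shannon capacity smallest.

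\begin{cor}\label{cor:tri}
If $W$ is triangular, then $\Cu(W)=\min_VC(V)$. Here $V$ ranges over the channels on the same alphabets that satisfy $V(y|x)=0$ for $y>x$ and
$$\sum_{y\le k}V(y|x)\le\sum_{y\le k}W(y|x)\qquad\text{for all $x$ and $k$.}$$
\end{cor}

\proof
These conditions say that the outputs $Y$ of $W$ and $Y'$ of $V$ on input $x$ can be coupled so that $Y\le Y'\le x$. Given such a coupling, the set $Z=\{Y',\dots,q-1\}$ satisfies $x\in Z\subseteq N(Y)$. So $V$ is a member of $\V(W)$ with its outputs renamed.

Conversely, if $x\in Z\subseteq N(Y)$, then $Y'=\min Z$ satisfies $Y\le Y'\le x$. Replacing $Z$ by a function of $Z$ does not increase the Shannon capacity. The two minima are therefore equal, and Proposition~\ref{prop:lam} and Theorem~\ref{thm:main} apply.
\qed

The following example shows that Theorem~\ref{thm:main} gives values reached by neither of the classical bounds.

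\begin{prop}\label{prop:ex}
Let $0<\beta<1/10$, and let the rows of
$$W=\begin{pmatrix}1&0&0\\ 1/2&1/2&0\\ 1/2-\beta&\beta&1/2\end{pmatrix}$$
belong to the inputs $0,1,2$. Then $\Cu(W)=\log\frac{29}{20}$. This is strictly smaller than $C(W)$ and strictly larger than the bound {\rm(\ref{eq:LM})}.
\end{prop}

\proof
Let $V$ be the same matrix with $\beta=1/10$. It is allowed in Corollary~\ref{cor:tri}. The input distribution $P^*=(63,42,40)/145$ gives $V$ the output distribution $(20,5,4)/29$. Every row of $V$ has divergence $\log\frac{29}{20}$ from this distribution. Hence $C(V)=\log\frac{29}{20}$. As $V$ is invertible, $P^*$ is its only optimal input.

The conditional distributions of the input given the output of $V$ are
$$\pi(\cdot|0)=(0.63,\,0.21,\,0.16),\quad\pi(\cdot|1)=(0,\,0.84,\,0.16),\quad\pi(\cdot|2)=(0,0,1).$$
So $\pi(x|y)$ is nondecreasing in $y$ for $y\le x$, and $\pi(2|0)=\pi(2|1)$. For any $V'$ allowed in Corollary~\ref{cor:tri} it follows that
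\begin{align*}
I(P^*,V')&\ge\sum_{x,y}P^*(x)V'(y|x)\log\frac{\pi(x|y)}{P^*(x)}\\
&\ge\sum_{x,y}P^*(x)W(y|x)\log\frac{\pi(x|y)}{P^*(x)}=I(P^*,V)=\log\frac{29}{20}.
\end{align*}
This determines $\Cu(W)$. For $V'=W$ the first inequality is strict, since the conditional distribution of the input given output $1$ is not $\pi(\cdot|1)$. Thus $C(W)>\Cu(W)$.

In (\ref{eq:LM}) write $t(x|y)=a(x)/\sum_{u\ge y}a(u)$. This is nondecreasing in $y$, so replacing $W$ by $V$ does not decrease the sum. The new sum equals $I(P,V)$ minus the conditional divergence of the posterior of $V$ from $t$. It can approach $\log\frac{29}{20}$ only if $P\to P^*$ and $t\to\pi$. But every such $t$ satisfies $t(1|0)t(2|1)=t(2|0)t(1|1)$, and $\pi$ does not.
\qed

\section{Connections to Sperner capacity}\label{sec:sperner}

Let $\X=\Y$ and suppose that $W(x|x)\ge1-\varepsilon$ for all $x$. The digraph of $W$ has an edge from $x$ to $y\ne x$ when $W(y|x)>0$. As $\varepsilon\to0$, the capacity $\Cu(W)$ tends to the Sperner capacity of this digraph, in the convention of \cite{BLS}. This was conjectured by Ahlswede, Cai and Zhang \cite{ACZ} and proved by Bunte, Lapidoth and Samorodnitsky \cite{BLS}. We refine it in two cases.

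\subsection{Acyclic digraphs}

An acyclic digraph need not give a reducible channel, but its lists can be enlarged to those of a triangular one. This is enough to match the Shannon capacity in its term of order $\varepsilon\log(1/\varepsilon)$.

\begin{cor}\label{cor:acyc}
If the digraph of $W$ is acyclic, then $C(W)-\Cu(W)=O(\varepsilon)$ as $\varepsilon\to0$. The implied constant depends only on $q=|\X|$.
\end{cor}

\proof
Number the letters from $0$ to $q-1$ so that $W(y|x)>0$ implies $y\le x$. The sets $L(y)=\{y,\dots,q-1\}$ contain the lists $N(y)$ and form a reducible family. Assume $\varepsilon\le1/q$. Put $s(x|Z)=1-(|Z|-1)\varepsilon$ if $x=\min Z$, and $s(x|Z)=\varepsilon$ otherwise. This is a regular score.

Write $\varepsilon_x=1-W(x|x)$, let $\bar\varepsilon$ be the average of these numbers, and let $\Lambda=\log(1/\varepsilon)$. Lemma~\ref{lem:build} and Theorem~\ref{thm:lower}, with $P$ uniform, give
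$$\Cu(W)\ge\log q-\bar\varepsilon\Lambda+\log\bigl(1-(q-1)\varepsilon\bigr).$$

For the Shannon capacity, take $Q(y)=2^{-\varepsilon_y\Lambda}/\sigma$, where $\sigma=\sum_y2^{-\varepsilon_y\Lambda}$. Every wrong output has probability at most $\varepsilon$, so the entropy of $W(\cdot|x)$ is at least $\varepsilon_x\Lambda$. Also $\sum_yW(y|x)\varepsilon_y\le\varepsilon_x+\varepsilon^2$. Therefore
$$C(W)\le\max_xD(W(\cdot|x)\|Q)\le\log\sigma+\varepsilon^2\Lambda=\log q-\bar\varepsilon\Lambda+O(\varepsilon^2\Lambda^2).$$
Since $\varepsilon^2\Lambda^2=O(\varepsilon)$, the statement follows.
\qed

\subsection{Directed cycles}

For $k\ge3$, let $W_{k,p}$ be the channel on $\mathbb Z_k$ that turns $x$ into $x+1$ with probability $p$ and leaves it unchanged otherwise. Its Shannon capacity is $\log k-h(p)$.

The Sperner capacity of the cyclic triangle is $1$ \cite{CFGLS,Bl}, and Bunte, Lapidoth and Samorodnitsky \cite{BLS13} showed that $\Cu(W_{3,p})\le1$ for all $0<p<1$. We adapt the dimension argument of \cite{CFGLS,Bl} so that it counts noise patterns together with codewords.

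\begin{thm}\label{thm:cycle}
If $0<p<1/k$, then
$$\Cu(W_{k,p})\le(1-p)\log(k-1)<\log k-h(p)=F(W_{k,p}).$$
In particular, $\Cu(W_{3,p})\le1-p$ for $0<p<1/3$.
\end{thm}

\proof
Take codes of length $n$ with $M$ messages and erasure probability tending to $0$. Write $x(m)$ for the codeword of $m$. The output is $x(m)+e$, where $e\in\{0,1\}^n$ is uniform given its weight. Call $(m,e)$ {\em good} if it causes no erasure. For large $n$ there is a weight $w=pn+o(n)$ such that at least $\frac12M\binom nw$ pairs with $e$ of weight $w$ are good.

Let $\chi_c$ be the indicator function of $c\in\mathbb Z_k$. To each of these good pairs assign the real function
$$\phi_{m,e}(y)=\prod_{i:\,e_i=0}\bigl(\chi_{x_i(m)}(y_i)-\chi_{x_i(m)+1}(y_i)\bigr)\prod_{i:\,e_i=1}\chi_{x_i(m)+1}(y_i)$$
on $\mathbb Z_k^n$. We have $\phi_{m,e}(x(m)+e)=1$.

Suppose that $\phi_{m,e}(x(m')+e')\ne0$, where $(m',e')$ is also one of our pairs. Then $m$ is compatible with $x(m')+e'$, so $m=m'$. The second product now forces $e_i\le e'_i$ for all $i$. As $e$ and $e'$ have the same weight, they are equal. Thus our functions are linearly independent.

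The space of real functions on $\mathbb Z_k$ is the direct sum of the constants and the $(k-1)$-dimensional space $U$ of functions with sum zero. Each $\phi_{m,e}$ has at least $n-w$ factors in $U$. It therefore lies in the sum of those tensor products of $n$ of these two spaces in which the constants occur at most $w$ times. This gives
$$\frac12M\binom nw\le\sum_{j=0}^w\binom nj(k-1)^{n-j}\le(n+1)\binom nw(k-1)^{n-w}.$$
The last step holds for large $n$, because the summands increase as long as $j\le n/k$. Cancelling $\binom nw$ proves the first inequality.

The second inequality says that the distribution $\bigl(p,\frac{1-p}{k-1},\dots,\frac{1-p}{k-1}\bigr)$ has entropy less than $\log k$. This is true because it is not uniform.

Finally, $F(W_{k,p})\le C(W_{k,p})$, since we may take $Z=N(y)$ in Definition~\ref{def:F}. For the reverse inequality put $s(x|\{x\})=1$ and $s(y|N(y))=1-p$, and let all other values of $s$ be $p$. This is a regular score. Lemma~\ref{lem:dual} with uniform $P$ gives $F(W_{k,p})\ge\log k-h(p)$.
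\qed

Thus the formula of Theorem~\ref{thm:main} does not extend to all channels.

\section{Open problems}

The zero-undetected-error capacity of a general channel is still unknown. A complete solution would determine the Sperner capacity of every digraph as a limit, so it is natural to look at small cases first. Theorem~\ref{thm:cycle} improves on the Shannon capacity of the cyclic triangle for $p<1/3$, and by symmetry for $p>2/3$. It says nothing in between.

\begin{prob}
Determine $\Cu(W_{3,p})$. Is it equal to $\log3-h(p)$ for all $1/3\le p\le2/3$?
\end{prob}

Reducibility is sufficient for $\Cu=F$, but we have not shown that it is necessary.

\begin{prob}
For which list families $\LL$ does $\Cu(W)=F(W)$ hold for every channel with $\LL(W)=\LL$?
\end{prob}

\end{document}
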